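# On aligning random tensors under orthogonal transformations at every fixed noise level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two tensors are orthogonally isomorphic if rotating each mode of one produces the other. The known average-case algorithms for this problem compare eigenvectors of Gram matrices and tolerate only vanishing perturbations. This paper gives a polynomial-time algorithm that aligns a random tensor of order three or more with a rotated noisy copy at every fixed noise level, however large. The algorithm finds the global least-squares alignment, and it withstands an additional small adversarial perturbation. The estimated rotations are entrywise asymptotically normal, and they attain the information bound when the noise is Gaussian. As in recent theory for varimax, polynomials of degree above two reduce an orthogonal ambiguity to a finite one, after which a first-order expansion applies. A low-degree calculation indicates that the computational cost must grow with the noise.

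## 1. Introduction

### 1.1 Background

Data often reach the analyst in an arbitrary orthonormal basis. Two matrices whose rows and columns have been rotated can be compared through their singular value decompositions. Arrays of order three or more have no such normal form. Deciding whether two of them agree after a rotation of each mode is the *orthogonal tensor isomorphism* problem, which in the worst case is at least as hard as graph isomorphism (Chen et al., 2024).

Under measurement error, the relevant quantity is the distance between two orbits. Robust orbit problems of this kind were studied by Allen-Zhu et al. (2018) for tuples of matrices and by Bürgisser et al. (2024) for torus actions. For tensors, the closest work is Chizewer et al. (2026). They take one tensor to have independent sub-Gaussian entries and give polynomial-time algorithms for exact isomorphism and for a gapped version of the orbit distance. Their algorithms build on the higher-order singular value decomposition (De Lathauwer et al., 2000) and depend on the spacing of eigenvalues. As Section 2 explains, this confines the guarantees to perturbations of polynomially small relative size. We know of no earlier polynomial-time guarantee at any fixed positive noise level.

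More is known when the hidden transformation includes a permutation. Correlated Gaussian matrices can be matched at every fixed correlation (Ding & Li, 2022), as can high-dimensional random geometric graphs (Huang et al., 2026). Niu et al. (2026) match rotated point clouds above a constant correlation threshold. In these problems one can attach a signature to each of finitely many labels, or guess a few matched pairs. A rotated tensor has no such labels.

### 1.2 Contributions of this paper

This paper solves the noisy alignment problem for random cubical tensors of every order $p\ge3$ and at every fixed noise level. The algorithm computes the orbit distance itself, with no multiplicative gap. We also derive the limiting distribution of the estimated rotations.

The strategy has a parallel in the theory of varimax. Rohe & Zeng (2023) showed that a quartic criterion identifies the rotation that a spectral embedding leaves undetermined. Cape (2024) combined this reduction to a finite group with a decomposition of the error into a term linear in the noise and a residual. The result is a Gaussian limit that involves no unknown rotation.

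We carry this decomposition over to tensors. A dense random tensor has no sparse basis for varimax to find; here the rotations are identified by a large family of polynomials that are evaluated on both tensors. Each polynomial carries exponentially little signal in its degree, but their number grows faster than exponentially.

## 2. Preliminaries

Fix $p\ge3$ and let $d\to\infty$. For $A\in(\mathbb R^d)^{\otimes p}$ and a tuple $R=(R_1,\dots,R_p)$ of $d\times d$ matrices, write $R\cdot A=(R_1\otimes\cdots\otimes R_p)A$. Let $A_{(c)}$ be the $d\times d^{p-1}$ unfolding along mode $c$. The pairing $\langle X,Y\rangle=\sum_iX_iY_i$ involves no complex conjugation, and $\|\cdot\|$ is the operator norm. We write $\operatorname{polar}(X)$ for a maximizer of $\langle X,R\rangle$ over the orthogonal group $\mathcal O(d)$; it is obtained from a singular value decomposition (Schönemann, 1966).

We observe $A$ and
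$$B=Q\cdot(A+\sigma Z+\Delta),\qquad Q\in\mathcal O(d)^p. \tag{1}$$
The tensors $A$ and $Z$ are independent. Each has independent entries from a fixed sub-Gaussian law with mean zero and variance one. The noise level $\sigma\ge0$ is fixed and known. The tensor $\Delta$ satisfies $\|\Delta\|_{\mathrm F}^2\le\log d$ and is otherwise arbitrary. Both $Q$ and $\Delta$ may depend on $(A,Z)$.

The orbit distance
$$\operatorname{dist}(A,B)=\min_{R\in\mathcal O(d)^p}\|B-R\cdot A\|_{\mathrm F}$$
is attained at the maximizers of $f(R)=\langle B,R\cdot A\rangle$. The value of $f$ is unchanged by an *even sign change*, which negates an even number of the $R_c$. We have $f(R)=\langle F_c(R),R_c\rangle$, where
$$F_c(R)=B_{(c)}\Big(\bigotimes_{b\ne c}R_b\Big)A_{(c)}^{\mathsf T}.$$
A *sweep* replaces $R_c$ by $\operatorname{polar}\{F_c(R)\}$ for $c=1,\dots,p$ in turn.

The eigenvalues of $A_{(c)}A_{(c)}^{\mathsf T}$ lie within $O(d^{p/2})$ of $d^{p-1}$, so their average spacing is $O(d^{p/2-1})$. Apart from a multiple of the identity, the noise changes this matrix by an amount of order $\sigma d^{p/2}$. Eigenvector bounds based on spacings are therefore uninformative once $\sigma\gg d^{-1}$. Even with $\sigma=0$, a perturbation $\Delta$ of norm $O(d^{-1/2})$ can close a gap.

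We use statistics of higher degree. View a complex tensor $S$ as a family of $d\times d$ slices $S_\gamma$, indexed by $\gamma\in\{1,\dots,d\}^{p-2}$. For a perfect matching $\mu$ of $\{1,\dots,2w\}$, define
$$X_{\mu}(S)=d^{-pw/2}\sum S_{\gamma_1}S_{\gamma_2}^{\mathsf T}S_{\gamma_3}S_{\gamma_4}^{\mathsf T}\cdots S_{\gamma_{2w-1}}S_{\gamma_{2w}}^{\mathsf T}. \tag{2}$$
The sum is over all indices with $\gamma_i=\gamma_j$ for every $\{i,j\}\in\mu$. There are $J=(2w-1)!!$ such matrices, and each satisfies
$$X_\mu(Q\cdot S)=Q_1X_\mu(S)Q_1^{\mathsf T}.$$
Define $X_{\mu,c}$ in the same way, after cyclically reordering the modes so that mode $c$ comes first.

## 3. Main results

### 3.1 Setup

Put
$$\varrho=\frac1{2(2+\sigma^2)^{1/2}},\qquad w=\lceil3\varrho^{-40}\rceil,\qquad m=\Big\lceil\frac{2\log d}{\log J}\Big\rceil,\qquad\beta=d^{-1/9}.$$

**Algorithm 1: Orthogonal alignment of noisy tensors.**

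Input: tensors $A$ and $B$, the noise level $\sigma$, and an integer $t\ge0$.

1. Run $d^2$ independent trials, each consisting of the following steps.
   - (a) Draw independent standard Gaussian tensors $\Xi_1,\Xi_2,\Xi_3$ and set
   $$S=\frac{A+\mathrm i\,\Xi_1}{2^{1/2}},\qquad S'=\frac{B+\Xi_2+\mathrm i(2+\sigma^2)^{1/2}\Xi_3}{\{2(2+\sigma^2)\}^{1/2}}.$$
   - (b) For each mode $c$, draw a standard Gaussian $d\times d$ matrix $\Omega$ and compute $M_c=\operatorname{Re}\mathcal T_c^{\,m}(\Omega)$, where
   $$\mathcal T_c(M)=\sum_\mu X_{\mu,c}(S')\,M\,X_{\mu,c}(S)^{\mathsf T}.$$
   - (c) Rescale each $M_c$ to Frobenius norm $\beta d^{1/2}$, then cap its singular values at one.
   - (d) Apply one sweep to $(M_1,\dots,M_p)$.
2. Keep the candidate with the largest value of $f$, and apply $t$ further sweeps.

Output: the resulting element of $\mathcal O(d)^p$.

We count exact arithmetic operations and charge $O(d^3)$ for a singular value decomposition. The cost is $O(d^{(p-2)w+5}+td^{p+1})$, where $w$ does not depend on $d$.

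### 3.2 Alignment in polynomial time

**Theorem 1.** *Fix $p\ge3$ and $\sigma\ge0$. There are a constant $C$ and events determined by $(A,Z)$, with probability tending to one, on which the following hold for every $Q$ and $\Delta$ allowed in* (1).

*(i) The function $f$ has a unique maximizer $\widehat Q$ on $\mathcal O(d)^p$, up to an even sign change. The signs can be chosen so that*
$$\max_c\|\widehat Q_c-Q_c\|_{\mathrm F}\le Cd^{(3-p)/2}.$$

*(ii) With probability at least $1-e^{-d/4}$ over its own randomness, Algorithm 1 returns a tuple $R$ that satisfies, after an even sign change,*
$$\max_c\|R_c-\widehat Q_c\|_{\mathrm F}\le2^{1-t}d^{1/2}.$$

In case (ii), $\|B-R\cdot A\|_{\mathrm F}$ exceeds $\operatorname{dist}(A,B)$ by at most $2^{1-t}pd^{1/2}\|A\|_{\mathrm F}$. Taking $\sigma=0$ gives a statement in the setting of Chizewer et al. (2026). For almost all $A$, and for *every* $B$ within orbit distance $(\log d)^{1/2}$ of $A$, the orbit distance can be computed to exponential precision in polynomial time.

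### 3.3 Asymptotic normality

**Theorem 2.** *Assume* (1) *with $\Delta=0$, fix a mode $c$, and choose the signs of $\widehat Q$ as in Theorem 1. Then*
$$Q_c^{\mathsf T}\widehat Q_c-I=\frac{\sigma}{2d^{p-1}}\big(Z_{(c)}A_{(c)}^{\mathsf T}-A_{(c)}Z_{(c)}^{\mathsf T}\big)+Y. \tag{3}$$
*The residual satisfies $\|Y\|_{\mathrm F}=O_{\mathrm P}(d^{5/4-p/2})$, and each fixed row of $Y$ has norm $O_{\mathrm P}(d^{3/4-p/2})$. For any fixed finite set of index pairs $i<j$, the variables*
$$(2d^{p-1})^{1/2}\,(Q_c^{\mathsf T}\widehat Q_c)_{ij}$$
*converge jointly in distribution to independent $N(0,\sigma^2)$ variables. The same conclusions hold for the output of Algorithm 1 with $t=d$, after an even sign change.*

### 3.4 Diverging noise

Suppose now that $A$ and $Z$ are Gaussian and that $\sigma$ may grow with $d$. Let $\mathrm E_1$ denote expectation under (1), with $\Delta=0$ and with $Q$ Haar distributed independently of $(A,Z)$. Let $\mathrm E_0$ denote expectation when $A$ and $B$ are independent with the same marginal laws.

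**Theorem 3.** *If $\sigma\to\infty$ and $D^{p-2}\le\sigma^4/2$, then*
$$|\mathrm E_1g-\mathrm E_0g|=o(1)\operatorname{var}_0(g)^{1/2}$$
*uniformly over real polynomials $g(A,B)$ of degree at most $D$.*

### 3.5 Coda to main results

Even sign changes leave the data unchanged, so no estimator can resolve them. They play the part that signed permutations play for varimax.

When $Z$ is Gaussian and $\sigma>0$, $\widehat Q$ is the maximum likelihood estimator. Suppose everything were known except one angle of rotation in the $(i,j)$ plane of mode $c$. The Fisher information for that angle would be $2d^{p-1}/\sigma^2$. The variance in Theorem 2 is its reciprocal.

Theorem 3 concerns testing by polynomials and is not an unconditional lower bound on running time. Under the low-degree heuristic (Kunisky et al., 2019), it suggests that polynomial time is impossible once $\sigma$ exceeds a large power of $\log d$. By contrast, the constant in (8) below is $O(1+\sigma)$, so the global maximizer has error $o_{\mathrm P}(d^{1/2})$ whenever $\sigma=o(d^{p/2-1})$.

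Several ingredients have precedents.

- Spectral methods built from tensor networks are due to Moitra & Wein (2019).
- Matching by large families of small graphs appears in Barak et al. (2019).
- Moment expansions over edge-coloured graphs are standard for random tensors (Gurau, 2017), and Kunisky et al. (2024) use graph invariants for low-degree bounds.
- Hastings (2020) adds imaginary noise to cancel self-contractions.
- The map $\mathcal T_c$ is modelled on quantum expanders (Hastings, 2007).

## 4. Numerical examples

The following values are computed by hand; we report no simulations. For $p=3$ and $w=2$, the three matrices in (2) are $d^{-3}$ times
$$\sum_{\gamma,\delta}S_\gamma S_\gamma^{\mathsf T}S_\delta S_\delta^{\mathsf T},\qquad\sum_{\gamma,\delta}S_\gamma S_\delta^{\mathsf T}S_\delta S_\gamma^{\mathsf T},\qquad\sum_{\gamma,\delta}S_\gamma S_\delta^{\mathsf T}S_\gamma S_\delta^{\mathsf T}.$$

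Heuristically, $\mathcal T_c$ multiplies $Q_c$ by about $J\varrho^{2w}$, and it multiplies the norm of a generic matrix by about $J^{1/2}$. Since $J\approx2^{1/2}(2w/e)^w$, the first factor dominates for large $w$, whatever the value of $\varrho$. For $\sigma=1$ the crossing is near $w=196$. Step 1 thus establishes tractability but is not a practical procedure.

The sweeps are inexpensive and the final estimate is accurate. For $p=3$, $d=100$ and $\sigma=1$, Theorem 2 gives an approximate entrywise standard error of $0.0071$.

## 5. Extensions

We have treated real cubical tensors with a separate rotation for each mode. Chizewer et al. (2026) also cover rectangular formats and unitary groups. We expect the present method to adapt to those settings, and to symmetric tensors, but have not proved this.

The adversarial tolerance in Theorem 1 is $(\log d)^{1/2}$, whereas $\|A\|_{\mathrm F}$ is about $d^{p/2}$. Alignment under adversarial perturbations of constant relative size remains open.

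## 6. Discussion

For $p\ge3$, a tensor has far more entries than its rotations have parameters. Gram matrices use little of this surplus. Polynomials of higher degree use enough of it to overcome any fixed noise level, so there is no finite critical value of $\sigma$ for polynomial-time alignment.

Our running-time exponent grows like $\sigma^{40}$, while Theorem 3 points to degree $\sigma^{4/(p-2)}$. It would be of interest to close this gap, and to find a practical initialization for moderate noise.

## 7. Supplementary Material

Throughout, $d$ is large. The constant $C$ may change between lines and depends only on $p$, $\sigma$ and the laws of the entries.

In Sections 7.1–7.5 we take $Q=(I,\dots,I)$. This loses no generality. The matrices (2) are equivariant and the auxiliary Gaussian variables are rotation invariant. Hence, given $(A,Z)$, replacing $B$ by $Q\cdot B$ multiplies the $c$th iterate on the left by $Q_c$, in distribution.

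### 7.1 Moments of the polynomial statistics

Let $\Delta=0$ and consider mode 1; the other modes are identical. The pairs $(S_i,S_i')$ of corresponding entries are independent, identically distributed, centred and sub-Gaussian, with
$$\mathrm ES_i^2=\mathrm ES_i'^2=0,\qquad\mathrm E|S_i|^2=\mathrm E|S_i'|^2=1,\qquad\mathrm ES_iS_i'=\mathrm ES_i\bar S_i'=\varrho. \tag{4}$$

A *word* is a sequence $G=(\mu_1,\dots,\mu_m)$ of matchings. Put $X_G=X_{\mu_1}\cdots X_{\mu_m}$, $k=2wm$ and $L=J^m$. Since $\log J\ge w\log(w/e)\ge40w\log(1/\varrho)$,
$$L\ge d^2,\qquad12<k\le C\log d,\qquad\varrho^k\ge d^{-1/10}/C. \tag{5}$$

Associate with $G$ an edge-coloured multigraph $\Gamma_G$ on the vertices $1,\dots,k$.

- The edges $\{1,2\},\{3,4\},\dots,\{k-1,k\}$ have colour 2.
- The edges $\{2,3\},\dots,\{k-2,k-1\}$ and the *root edge* $\{k,1\}$ have colour 1.
- On the $i$th run of $2w$ consecutive vertices, place a copy of $\mu_i$ in each of the colours $3,\dots,p$.

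Each colour is a perfect matching, and colours 1 and 2 form a Hamiltonian cycle. Isomorphisms must preserve colours but need not preserve roots. An isomorphism is determined, along the cycle, by the image of one vertex. Hence there are at most $k$ isomorphisms between two such graphs, and at most $k$ words $H$ have $\Gamma_H\cong\Gamma_G$.

**Lemma 1.** *Let $U,V\in\{S,\bar S,S',\bar S'\}$ and $W=\langle X_G(U),X_H(V)\rangle$. Then*
$$\mathrm E|W-\mathrm EW|^2\le k^C,\qquad|\mathrm EW-h|\le k^C$$
*for some $h\in[0,kd]$. Moreover, $h=0$ unless $\Gamma_G\cong\Gamma_H$, and $h\ge\varrho^kd$ if $G=H$ and $(U,V)=(S',S)$.*

*Proof. Step 1: expansion.* For $\mathrm EW$, let $\Gamma$ be the disjoint union of $\Gamma_1=\Gamma_G$ and $\Gamma_2=\Gamma_H$, which carry the tensors $U$ and $V$. For $\mathrm E|W|^2$, add copies $\Gamma_3$ and $\Gamma_4$, which carry $\bar U$ and $\bar V$. Let $N\in\{2k,4k\}$ be the number of vertices, a multiple of four.

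To *switch* $\Gamma_1$ and $\Gamma_2$, delete their root edges and join vertex 1 to vertex 1, and vertex $k$ to vertex $k$, in colour 1. Switch $\Gamma_3$ and $\Gamma_4$ likewise when they are present. Label each edge of the switched graph by an element of $\{1,\dots,d\}$. The $p$ labels at a vertex then index an entry of its tensor. By (2), $W$ or $|W|^2$ equals $d^{-pN/4}$ times the sum, over labellings, of the product of these entries.

Let $\pi$ be a partition of the vertices. A *cluster* of colour $c$ is a class of the equivalence relation generated by the blocks of $\pi$ and the edges of colour $c$. Let $n(\pi)$ and $n'(\pi)$ be the total numbers of clusters, over all colours, before and after switching. Joint cumulants of independent entries vanish, so the moment–cumulant formula expresses the expectation as
$$\sum_\pi\operatorname{cum}(\pi)\,d^{\,n'(\pi)-pN/4}. \tag{6}$$
Here $\operatorname{cum}(\pi)$ is the product, over the blocks, of the joint cumulant of the corresponding tensors at one common entry.

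By (4), we may discard any $\pi$ that contains a singleton or a pair lying within one $\Gamma_a$. Every other pair has cumulant in $[0,1]$. A block of size $q$ has cumulant at most $q^q(Cq^{1/2})^q$ in modulus, by the formula for cumulants in terms of moments.

A switch increases the number of clusters by at most one. Indeed, it affects at least one old cluster, and every resulting piece is attached to one of the two new edges.

*Step 2: counting partitions.* Consider the clusters before switching. A cluster with $\ell$ edges has $2\ell$ vertices, and $\ell\ge2$ by Step 1. The *defect*
$$j(\pi)=\frac{pN}4-n(\pi)=\sum_{\text{clusters}}\Big(\frac\ell2-1\Big)$$
is therefore a nonnegative integer. Call a cluster *large* if $\ell\ge3$. In that case $\ell\le6(\ell/2-1)$. Thus at most $6j$ edges lie in large clusters, and the union $\mathcal U$ of the large clusters has at most $12j$ vertices.

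A cluster that is not large consists of one block of size four or of two pairs. In the second case, its two edges carry one pair onto the other.

Suppose a block of size at least three lay in no large cluster. It would then have size four and be closed under every colour, which is impossible because $k>4$. Hence every vertex outside $\mathcal U$ belongs to a pair. The partner of such a vertex determines the partners of its neighbours outside $\mathcal U$.

Deleting $\mathcal U$ cuts the Hamiltonian cycles into at most $4+12j$ connected pieces. So $\pi$ is determined by $\mathcal U$, its partition into blocks, and one partner for each piece. This leaves at most $(N^2+1)^{12j}N^{4+12j}$ possibilities. Each has $|\operatorname{cum}(\pi)|\le(CN)^{18j}$. Therefore
$$\sum_{\pi:\,j(\pi)=j}|\operatorname{cum}(\pi)|\le k^{C(j+1)}. \tag{7}$$

*Step 3: the mean.* There is one switch, so the exponent in (6) is at most $1-j$. Since $k^C/d\to0$, (7) bounds the total contribution from $j\ge1$ by $k^C$.

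Let $h$ be the contribution from $j=0$. For such a partition, $\mathcal U$ is empty and the partner map is an isomorphism from $\Gamma_G$ to $\Gamma_H$. There are at most $k$ of these, and each contributes a number in $[0,d]$. If $G=H$ and $(U,V)=(S',S)$, the identity contributes $\varrho^kd$.

*Step 4: the variance.* The partitions with no block meeting both $\Gamma_1\cup\Gamma_2$ and $\Gamma_3\cup\Gamma_4$ contribute exactly $|\mathrm EW|^2$. Consider the remaining ones. There are two switches, so the exponent in (6) is at most $2-j$. By (7), the total contribution from $j\ge2$ is at most $k^C$. It suffices to show that the exponent is at most zero when $j\le1$.

In that case at most six edges lie in large clusters. One of the four Hamiltonian cycles, say that of $\Gamma_a$, therefore contains at most one such edge.

Define the *profile* of a vertex to be the list of the numbers of vertices that its block has in $\Gamma_1,\dots,\Gamma_4$. The two ends of an edge in a cluster that is not large have the same profile. Hence the profile is constant on $\Gamma_a$. Since $|\mathcal U|\le12<k$, some vertex of $\Gamma_a$ is paired with a vertex of another component $\Gamma_b$. It follows that $\pi$ pairs all of $\Gamma_a$ with all of $\Gamma_b$.

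Some block meets both $\Gamma_1\cup\Gamma_2$ and $\Gamma_3\cup\Gamma_4$, so $\{a,b\}$ is neither $\{1,2\}$ nor $\{3,4\}$. Exactly one of the root edges of $\Gamma_1$ and $\Gamma_2$ therefore lies in $\Gamma_a\cup\Gamma_b$. Its cluster is a cycle alternating between edges and pairs, so it stays connected when that root edge is deleted. The other root edge lies in a different cluster.

The first switch thus merges two clusters into one, and the second adds at most one cluster. Hence $n'(\pi)\le n(\pi)\le pN/4$. ∎

### 7.2 A weakly aligned starting point

**Lemma 2.** *With probability tending to one, $(A,Z)$ has the following property. For every allowed $\Delta$, with conditional probability at least $1/(4d)$, steps* (a)–(c) *of one trial give*
$$\|M_c\|\le1,\qquad|\operatorname{tr}M_c|\ge\beta^2d/2\qquad(c=1,\dots,p).$$

*Proof.* First let $\Delta=0$ and consider mode 1. As a $d^2\times d^2$ matrix,
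$$\mathcal T_1^{\,m}=\sum_GX_G(S')\otimes X_G(S).$$
Consequently
$$\|\mathcal T_1^{\,m}\|_{\mathrm F}^2=\sum_{G,H}\langle X_G(S'),X_H(\bar S')\rangle\,\langle X_G(S),X_H(\bar S)\rangle.$$
By Lemma 1, each factor has second absolute moment at most $k^C$ if $\Gamma_G\not\cong\Gamma_H$, and at most $k^Cd^2$ otherwise. The Cauchy–Schwarz inequality and (5) give
$$\mathrm E\|\mathcal T_1^{\,m}\|_{\mathrm F}^2\le k^C(L^2+kLd^2)\le(\log d)^CL^2.$$

Next,
$$\langle I,\mathcal T_1^{\,m}(I)\rangle=\sum_G\langle X_G(S'),X_G(S)\rangle.$$
By Lemma 1, its real part has mean at least $L(\varrho^kd-k^C)$ and standard deviation at most $Lk^C$. By (5) and Chebyshev's inequality, this real part exceeds $L\varrho^kd/2$ with probability tending to one.

Let $\mathcal K=\operatorname{Re}\mathcal T_1^{\,m}$, so that step (b) returns $M=\mathcal K(\Omega)$. Given $\mathcal K$, the variable $\operatorname{tr}M$ is centred Gaussian with standard deviation
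$$\|\mathcal K^{\mathsf T}(I)\|_{\mathrm F}\ge d^{-1/2}\langle I,\mathcal K(I)\rangle.$$
Also, $\|M\|_{\mathrm F}^2$ has conditional mean $\|\mathcal K\|_{\mathrm F}^2$. Hence, with probability tending to one,
$$\frac{|\operatorname{tr}M|}{d^{1/2}\|M\|_{\mathrm F}}\ge\frac{\varrho^k}{(\log d)^C}\ge\beta.$$

After rescaling, $|\operatorname{tr}M|\ge\beta^2d$, and the singular values $s_i$ satisfy $\sum s_i^2=\beta^2d$. Capping them changes the trace by at most
$$\sum_i(s_i-1)_+\le\sum_is_i^2/4=\beta^2d/4.$$
A union bound over the modes shows that the trial succeeds with probability tending to one. So, with probability tending to one over $(A,Z)$, its conditional success probability is at least $1/2$.

Fix such a pair $(A,Z)$ and any allowed $\Delta$. Steps (a)–(c) depend on $\Delta$ and $\Xi_2$ only through $\Xi_2+\Delta$. Let $\mathrm P_\Delta$ be the law of the auxiliary variables with $\Xi_2$ shifted by $\Delta$, and let $\mathcal G$ be the success event. The Cauchy–Schwarz inequality, applied to the Gaussian likelihood ratio, gives
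$$1/4\le\mathrm P_0(\mathcal G)^2\le\mathrm P_\Delta(\mathcal G)\exp(\|\Delta\|_{\mathrm F}^2)\le d\,\mathrm P_\Delta(\mathcal G).\qquad∎$$

### 7.3 Uniform perturbation bounds

For arbitrary matrices $M_1,\dots,M_p$, define the multilinear form
$$\mathcal N(M)=f(M)-\prod_c\operatorname{tr}M_c.$$
Correspondingly, write $F_c(M)=\lambda_c(M)I+N_c(M)$, where $\lambda_c(M)=\prod_{b\ne c}\operatorname{tr}M_b$.

**Lemma 3.** *With probability tending to one, the following hold for all allowed $\Delta$, all $M$ and all $c\ne c'$:*
$$|\mathcal N(M)|\le Cd^{(p+1)/2}\|M_c\|_{\mathrm F}\prod_{b\ne c}\|M_b\|, \tag{8}$$
$$|\mathcal N(M)|\le Cd^{p-5/4}\|M_c\|_{\mathrm F}\|M_{c'}\|_{\mathrm F}\prod_{b\ne c,c'}\|M_b\|, \tag{9}$$
$$\|N_c(I,\dots,I)\|\le Cd^{p/2}. \tag{10}$$

*Proof.* Standard net bounds give $\|A_{(c)}\|,\|Z_{(c)}\|\le Cd^{(p-1)/2}$ with probability tending to one. For $p=3$ they also give $|\langle A,u\otimes v\otimes z\rangle|\le Cd^{1/2}$ for all unit vectors $u,v,z$.

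The contribution of $\Delta$ to $\mathcal N(M)$ is at most
$$\|\Delta\|_{\mathrm F}\|A_{(c)}\|\,\|M_c\|_{\mathrm F}\prod_{b\ne c}\|M_b\|.$$
This is absorbed by each of the three bounds, so we may take $\Delta=0$.

We use the Hanson–Wright inequality (Rudelson & Vershynin, 2013). If $\xi$ has independent centred sub-Gaussian coordinates and $K$ is a fixed matrix, then
$$|\xi^{\mathsf T}K\xi-\mathrm E\,\xi^{\mathsf T}K\xi|\le C(\|K\|_{\mathrm F}x^{1/2}+\|K\|x)$$
with probability at least $1-2e^{-x}$. Applied to $\xi=(A,Z)$, it bounds $\mathcal N(M)$ for fixed $M$, with the norms of $K=\bigotimes_cM_c$ on the right.

Equip each of the $p$ arguments with a norm. Suppose that $\|K\|_{\mathrm F}\le a_1$ and $\|K\|\le a_2$ on the product of the unit balls. Each ball has a $1/(2p)$-net of size at most $(1+4p)^{d^2}$. By multilinearity, the supremum of $|\mathcal N|$ is at most twice its maximum on the product of the nets. Taking $x=Cd^2$ gives, with probability tending to one,
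$$\sup|\mathcal N|\le C(a_1d+a_2d^2). \tag{11}$$

For (8), take $a_1=d^{(p-1)/2}$ and $a_2=1$. For (9) with $p\ge4$, take $a_1=d^{(p-2)/2}$ and $a_2=1$.

For (9) with $p=3$, suppose that $\|M_1\|_{\mathrm F},\|M_2\|_{\mathrm F},\|M_3\|\le1$. Split $M_1$ according to whether its singular values exceed $d^{-1/4}$. For the part with small singular values, use the norm $\max(\|\cdot\|_{\mathrm F},d^{1/4}\|\cdot\|)$. Then (11) applies with $a_1=d^{1/2}$ and $a_2=d^{-1/4}$, and gives $Cd^{7/4}$.

The other part is a combination of unit rank-one matrices $vu^{\mathsf T}$, with coefficients summing to at most $d^{1/4}$. Write $A(u)$ for the matrix obtained by contracting mode 1 of $A$ with $u$. Then
$$|\mathcal N(vu^{\mathsf T},M_2,M_3)|\le\|B(v)\|_{\mathrm F}\|A(u)\|+d^{3/2}\le Cd^{3/2}.$$
This part therefore also contributes at most $Cd^{7/4}$.

For (10), apply the Hanson–Wright inequality with $M_c=vu^{\mathsf T}$, the other arguments equal to $I$, and $x=Cd$. Conclude by taking nets of the two unit spheres. ∎

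**Lemma 4.** *Let $X=UH$, where $U$ is orthogonal and $H\succeq hI$ is symmetric with $h>0$. Then, for every matrix $X'$,*
$$\|\operatorname{polar}(X')-U\|_{\mathrm F}\le2\|X'-X\|_{\mathrm F}/h.$$

*Proof.* Put $R=\operatorname{polar}(X')$. Since $\langle X',U-R\rangle\le0$,
$$\tfrac h2\|U-R\|_{\mathrm F}^2\le\tfrac12\operatorname{tr}\{(U-R)H(U-R)^{\mathsf T}\}=\langle X,U-R\rangle\le\langle X-X',U-R\rangle.$$
The Cauchy–Schwarz inequality finishes the proof. ∎

### 7.4 Alignment in polynomial time

*Proof of Theorem 1.* Work on the events of Lemmas 2 and 3. Put $\delta=d^{(3-p)/2}\le1$ and
$$\mathcal B=\{R\in\mathcal O(d)^p:\operatorname{tr}R_c\ge d/2\text{ for all }c\}.$$
Recall that $\|R_c-I\|_{\mathrm F}^2=2(d-\operatorname{tr}R_c)$ for orthogonal $R_c$.

If $\|M_b\|\le1$ for all $b\ne c$ and $\lambda_c(M)\ne0$, then (8) and Lemma 4 give
$$\big\|\operatorname{polar}\{F_c(M)\}-\operatorname{sign}\{\lambda_c(M)\}I\big\|_{\mathrm F}\le\frac{Cd^{(p+1)/2}}{|\lambda_c(M)|}. \tag{12}$$
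In particular, an update from a point of $\mathcal B$ puts the updated matrix within $C\delta$ of $I$. Thus updates preserve $\mathcal B$.

*The global maximizer.* By (8), $|\mathcal N|\le Cd^{p/2+1}=o(d^p)$ on $\mathcal O(d)^p$. Any $R$ with $f(R)\ge\{1-o(1)\}d^p$ therefore has $\prod_c\operatorname{tr}R_c\ge\{1-o(1)\}d^p$. After an even sign change, such an $R$ lies in $\mathcal B$.

This applies to every global maximizer, because $f(I,\dots,I)=\{1+o(1)\}d^p$. Fix a global maximizer $\widehat Q\in\mathcal B$. Each $\widehat Q_c$ maximizes $\langle F_c(\widehat Q),\cdot\rangle$, so (12) gives $\|\widehat Q_c-I\|_{\mathrm F}\le C\delta$.

*Contraction.* On $\mathcal B$, define
$$E_c(R)=N_c(R)/\lambda_c(R),\qquad\tau(R,R')=\max_b\|R_b-R_b'\|_{\mathrm F}.$$
The $c$th update is $\operatorname{polar}\{I+E_c(R)\}$. Changing one argument at a time and using (9),
$$\|N_c(R)-N_c(R')\|_{\mathrm F}\le Cd^{p-5/4}\tau(R,R').$$
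We also have
$$\lambda_c\ge(d/2)^{p-1},\qquad|\lambda_c(R)-\lambda_c(R')|\le pd^{p-3/2}\tau(R,R'),\qquad\|N_c\|_{\mathrm F}\le Cd^{(p+1)/2}.$$
Together these give
$$\|E_c(R)-E_c(R')\|_{\mathrm F}\le Cd^{-1/4}\tau(R,R'). \tag{13}$$

By (10) and (13),
$$\|E_c(\widehat Q)\|\le Cd^{1-p/2}+Cd^{-1/4}\delta\le Cd^{-1/4}. \tag{14}$$
Hence $I+E_c(\widehat Q)$ has smallest singular value at least $1/2$, and its polar factor is $\widehat Q_c$. By Lemma 4 and (13), the $c$th update from any $R\in\mathcal B$ lies within $Cd^{-1/4}\tau(R,\widehat Q)$ of $\widehat Q_c$. For large $d$, a sweep therefore at least halves $\tau(\cdot,\widehat Q)$.

Every global maximizer in $\mathcal B$ is a fixed point of the updates, so it equals $\widehat Q$. This proves (i).

*Initialization.* With probability at least $1-\{1-1/(4d)\}^{d^2}\ge1-e^{-d/4}$, some trial succeeds in the sense of Lemma 2. Consider step (d) of that trial. We show by induction that every current matrix has operator norm at most one and absolute trace at least $\beta^2d/2$.

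Under this hypothesis, the right side of (12) is at most
$$Cd^{(3-p)/2+2(p-1)/9}\le Cd^{4/9}=o(d^{1/2}).$$
The updated matrix thus has absolute trace $\{1-o(1)\}d$, which completes the induction. By (12), the last update makes the product of the traces positive. This candidate therefore has $f\ge\{1-o(1)\}d^p$.

The selected candidate has at least this value of $f$, so it lies in $\mathcal B$ after an even sign change. Sweeps commute with even sign changes, and $\tau\le2d^{1/2}$ on $\mathcal O(d)^p$. Applying $t$ sweeps proves (ii). ∎

### 7.5 Asymptotic normality

*Proof of Theorem 2.* Write $\widehat Q_c=I+D$ and $E=E_c(\widehat Q)$. In the polar decomposition $I+E=\widehat Q_cH$, we have $\|H-I\|\le\|E\|$. Since $D=\widehat Q_c(I-H)+E$, (14) gives $\|D\|\le2\|E\|\le Cd^{-1/4}$.

Orthogonality of $\widehat Q_c$ and symmetry of $H=\widehat Q_c^{\mathsf T}(I+E)$ yield
$$D+D^{\mathsf T}=-D^{\mathsf T}D,\qquad D-D^{\mathsf T}=E-E^{\mathsf T}+D^{\mathsf T}E-E^{\mathsf T}D.$$
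Adding these identities and using $\|D\|_{\mathrm F}\le C\delta$, we obtain
$$\|D-(E-E^{\mathsf T})/2\|_{\mathrm F}\le Cd^{-1/4}\delta.$$
By (13), replacing $E$ with
$$E_c(I,\dots,I)=d^{1-p}(A_{(c)}+\sigma Z_{(c)})A_{(c)}^{\mathsf T}-I$$
adds an error of the same order. This proves (3), with $\|Y\|_{\mathrm F}\le Cd^{5/4-p/2}$.

Let $\mathcal E$ be the event that $f$ has a unique maximizer in $\mathcal B$ and that this bound on $Y$ holds. Permute the mode-$c$ indices of $A$ and $Z$ simultaneously. This preserves their joint law and the event $\mathcal E$, and it conjugates $Y$ by the permutation. On $\mathcal E$, all rows of $Y$ therefore have the same second moment, as do all off-diagonal entries. Hence
$$\mathrm E\Big(1_{\mathcal E}\sum_jY_{ij}^2\Big)\le Cd^{3/2-p},\qquad\mathrm E(1_{\mathcal E}Y_{ij}^2)\le Cd^{1/2-p}\quad(i\ne j).$$
The first bound gives the stated row-wise rate. The second gives $d^{(p-1)/2}Y_{ij}=O_{\mathrm P}(d^{-1/4})$.

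The $(i,j)$ entry of the leading term in (3) is
$$\frac{\sigma}{2d^{p-1}}\sum_\gamma(Z_{i\gamma}A_{j\gamma}-A_{i\gamma}Z_{j\gamma}),$$
where $\gamma$ runs over the $d^{p-1}$ columns of the unfolding. For a fixed finite set of pairs $i<j$, the summands form independent, identically distributed centred vectors with covariance $2I$. The multivariate central limit theorem and Slutsky's theorem give the stated limit.

For $t=d$, Theorem 1 shows that the algorithmic error is exponentially small with probability tending to one. ∎

### 7.6 Diverging noise

*Proof of Theorem 3.* Put $\rho=(1+\sigma^2)^{-1/2}$ and multiply $B$ by $\rho$, so that both tensors are standard Gaussian. Let $\mathcal H_k$ be the span of the Hermite polynomials of total degree $k$. For $h\in\mathcal H_k$,
$$\mathrm E_1\{h(B)\mid A,Q\}=\rho^kh(Q\cdot A).$$
Averaging over $Q$ projects onto the invariant subspace of $\mathcal H_k$. Denote its dimension by $\nu_k$.

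Choose an orthonormal basis of each $\mathcal H_k$ that extends a basis of this subspace. The products $h(A)h'(B)$ of basis elements are orthonormal under $\mathrm E_0$. Under $\mathrm E_1$, such a product has mean $\rho^k$ if $h=h'$ is an invariant element of $\mathcal H_k$, and mean zero otherwise. The Cauchy–Schwarz inequality gives
$$(\mathrm E_1g-\mathrm E_0g)^2\le\operatorname{var}_0(g)\sum_{1\le k\le D/2}\rho^{2k}\nu_k.$$

The first fundamental theorem for the orthogonal group (Weyl, 1939) states that the invariant tensors in $(\mathbb R^d)^{\otimes k}$ are spanned by those associated with perfect matchings of $k$ points. As a representation, $\mathcal H_k$ is the $k$th symmetric power of $(\mathbb R^d)^{\otimes p}$. Thus $\nu_k=0$ for odd $k$. For even $k$, $\nu_k$ is at most the number of $p$-tuples of perfect matchings of $k$ points, up to relabelling.

Let $k=2i$. The first two matchings are classified by an integer partition of $i$, which gives at most $2^i$ choices. Each further matching has at most $(2i)^i$ choices. The sum is therefore at most
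$$\sum_{1\le i\le D/4}\{2\rho^4(2i)^{p-2}\}^i.$$
Its $i$th term is at most $(\rho^4D^{p-2})^i\le2^{-i}$, and it tends to zero for each fixed $i$. Dominated convergence completes the proof. ∎
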